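\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\codeg}{\mathrm{codeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[A short proof of the replica symmetric formula]{A short proof of the replica symmetric formula for hypergraph independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

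\begin{document}

\begin{abstract}
Jenssen, Perkins, Potukuchi and Simkin showed that, at critical density, the logarithm of the probability that a binomial random subset of a locally tree-like hypergraph spans no edge is given to first order by the maximum of the Bethe free energy. We give a short, self-contained proof of their theorem.

For the upper bound we condition on a sparse random set and deduce from one variance identity that the relevant correlations disappear. For the lower bound we run a weight-updating process in the style of Martinsson and Steiner and bound its relative entropy by one-step expectations. Neither half uses Belief Propagation, computation trees or Stein's method. The proof also shows that one hypothesis of the theorem is unnecessary when edges have at least three vertices.
\end{abstract}

\maketitle

\section{Introduction}

How likely is a random set to contain no member of a given family of forbidden patterns? When the patterns are viewed as the edges of a hypergraph, this asks for the probability that a random set of vertices is independent. The model case is the probability that $G(n,p)$ is triangle-free. Its logarithm has long been understood on either side of $p=n^{-1/2}$:
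\begin{itemize}
\item (Subcritical) for $p\ll n^{-1/2}$ it is asymptotic to minus the expected number of triangles~\cite{JLR};
\item (Supercritical) for $p\gg n^{-1/2}$ it is asymptotic to the logarithm of the probability of being bipartite~\cite{Luczak}.
\end{itemize}
The critical regime between these two was settled recently, and in great generality, by Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} and independently by Kwan and Pham~\cite{KP}. The purpose of this paper is to give a short proof of the main theorem of~\cite{JPPS}. We start with the definitions from that paper that are needed to state it.

\begin{definition}
For a hypergraph $\cH=(V,E)$ and $p\in(0,1)$, the \emph{Bethe free energy} of a vector $x\in[0,1]^V$ is
\[
\cB_{\cH,p}(x)=-\sum_{e\in E}\prod_{v\in e}x_v+\sum_{v\in V}\Bigl(x_v-p-x_v\log\frac{x_v}{p}\Bigr),
\]
where $0\log 0=0$.
\end{definition}

\begin{notation}
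The family of independent sets of $\cH$ is denoted by $\cI$. The link of a vertex $v$ is $E_v=\{e\setminus\{v\}:v\in e\in E\}$, and $\codeg(u,v)=|E_u\cap E_v|$. The largest number of edges containing a common set of $\ell$ vertices is $\Delta_\ell$, and $\Delta=\Delta_1$.
\end{notation}

\begin{definition}
Call a $k$-uniform hypergraph \emph{$\eta$-locally tree-like} when
\begin{itemize}
\item[\textbf{A1}] $\codeg(u,v)\le\eta\Delta$ for all distinct vertices $u,v$, and
\item[\textbf{A2}] $\Delta_\ell\le\eta\Delta^{(k-\ell)/(k-1)}$ whenever $2\le\ell\le k-1$.
\end{itemize}
Call $p\in(0,1)$ \emph{$c$-critical} for it when
\begin{itemize}
\item[\textbf{A3}] $c\le p\Delta^{1/(k-1)}\le 1/c$.
\end{itemize}
\end{definition}

\begin{theorem}[Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS}]\label{thm:main}
Let $k\ge2$ and $c\in(0,1)$ be constants. Consider $k$-uniform, $\eta$-locally tree-like hypergraphs $\cH=(V,E)$ on $n$ vertices, with $\eta\to0$ and $\Delta\to\infty$ as $n\to\infty$, and let $p$ be $c$-critical. If $S\subseteq V$ contains each vertex independently with probability $p$, then
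\[
\log\P(S\in\cI)=\max_{x\in[0,1]^V}\cB_{\cH,p}(x)+o(np).
\]
\end{theorem}

Our proof uses only basic properties of relative entropy and the inequalities of Jensen, Cauchy--Schwarz and Bonferroni. It gives slightly more than is stated. Condition \textbf{A1} is used only when $k=2$, so for $k\ge3$ the theorem holds without it. Also, the lower bound comes with the explicit error term $O((\eta+p)np)$.

\subsection{Applications}

Theorem~\ref{thm:main} applies to the copies of a strictly $2$-balanced graph $H$ in $K_n$ and to the $k$-term arithmetic progressions in $\{1,\dots,n\}$. In the first case it leads to a graphon formula for the rate at which the probability of $H$-freeness decays in the critical regime. These deductions can be found in~\cite{JPPS}. That paper also describes the typical structure of the conditioned set, which we do not treat here.

\subsection{Related work}

Below the critical regime, non-existence probabilities are governed by Janson's inequality~\cite{JLR}. Above it they are governed by hypergraph containers~\cite{BMS,ST} and by the mean-field theorem of Kozma and Samotij~\cite{KS}. The lower end of the critical regime was treated in~\cite{JPPS24,JPPS26}.

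Our upper bound keeps two ideas from~\cite{JPPS}. One is to condition on a small random part of the independent set. The other, which goes back to Radhakrishnan~\cite{Rad}, is to bound the entropy at a vertex through the probability that earlier vertices do not block it. The principle that a little conditioning removes correlations is known as pinning~\cite{Montanari,RT}. Kozma and Samotij~\cite{KS} established a form of it for sparse sets under codegree conditions, and our Lemma~\ref{lem:pinning} is a statement of the same kind. We derive it from an exact identity rather than from an entropy increment.

The process in our lower bound is a capped hypergraph version of one that Martinsson~\cite{Mar} and Martinsson and Steiner~\cite{MS} used for fractional colouring of triangle-free graphs. Capping the weights, and following their entropy together with their products over edges, are ideas from Johansson's colouring argument~\cite{Joh}. For further work in this line, including on hypergraphs without short cycles, see~\cite{Dhawan,DLMVY,YZ}. Closest to our analysis is that of Kuang, Lin and Wang~\cite[Section~5]{KLW}, who prove an entropy estimate for such a process on a triangle-free graph and use the fact that the product of the weights on an edge is a martingale. Our observation is that these ideas give exactly the Bethe free energy, in every uniformity, with an error controlled by a count of triples of edges.

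\subsection{Comparison with the earlier proofs}

The upper bound in~\cite{JPPS} has three main steps. It estimates the number of unblocked completions of each vertex from the revealed set, it runs a Chen--Stein argument, and it shows that the resulting empirical marginals behave like a Belief Propagation fixed point. We work with the true conditional marginals. The entropy bound then produces $\cB_{\cH,p}$ directly, so the third step disappears, and the first two are replaced by Lemma~\ref{lem:pinning} and a computation of moments.

The lower bound in~\cite{JPPS} requires the probability that a vertex is unblocked in a random greedy process. This is found using a self-avoiding walk tree, Gronwall's inequality, an interpolation between shared and independent clocks, and a count of colliding paths. In our process the weights compensate for blocking automatically, and this probability is never needed.

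The results of Kwan and Pham~\cite{KP} extend to lower tails and to random sets of fixed size, which we do not consider. As reported in~\cite{JPPS}, their lower bound needs a mild quantitative assumption on $\eta$. For this reason we have made a step-by-step comparison only with~\cite{JPPS}, which contains the one earlier proof of Theorem~\ref{thm:main} as stated that we know of.

\subsection{Organization}

Section~\ref{sec:prelim} records standard facts. Section~\ref{sec:overview} introduces the two constructions and states the main estimate for each. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

From now on the hypotheses of Theorem~\ref{thm:main} are in force and $V=[n]=\{1,\dots,n\}$. By \textbf{A3} we have $p\to0$, so we may assume that $p\le1/2$ and $\eta\le1$. Implicit constants depend only on $k$, $c$ and parameters that have been declared fixed. We abbreviate $\cB=\cB_{\cH,p}$, $A+v=A\cup\{v\}$ and $x^A=\prod_{v\in A}x_v$.

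\subsection{Relative entropy, the Bethe free energy, and non-existence probabilities}

For $z\ge0$ let $\phi(z)=z\log(z/p)-z+p$. Then
\begin{equation}\label{eq:bethe}
-\cB(x)=\sum_{v\in V}\phi(x_v)+\sum_{e\in E}x^e.
\end{equation}
The function $\phi$ is non-negative and vanishes at $p$, so
\begin{equation}\label{eq:cap}
\phi(\min\{z,p\})\le\phi(z).
\end{equation}
In particular, $\cB$ has a maximizer in $[0,p]^V$.

For random variables $X,X_0$ with values in a common finite set, $D(X\|X_0)$ denotes the relative entropy of the law of $X$ with respect to the law of $X_0$. We first recall the Gibbs variational principle.

\begin{observation}\label{obs:gibbs}
If $X\in\cE$ almost surely and $\P(X_0\in\cE)>0$, then $D(X\|X_0)\ge-\log\P(X_0\in\cE)$. Equality holds when $X$ has the law of $X_0$ conditioned on $X_0\in\cE$.
\end{observation}

\begin{proof}
The difference between the two sides is the relative entropy of $X$ with respect to that conditional law.
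\end{proof}

\begin{observation}\label{obs:chain}
Let $X$ be a random subset of $V$ and let $w_v=\P(v\in X\mid X\cap[v-1])$. Then
\[
0\le D(X\|S)-\sum_{v\in V}\E\phi(w_v)\le2\sum_{v\in V}\E(p-w_v)^2.
\]
\end{observation}

\begin{proof}
By the chain rule, $D(X\|S)=\sum_v\E\bigl[w_v\log\frac{w_v}{p}+(1-w_v)\log\frac{1-w_v}{1-p}\bigr]$. The inequalities $1-1/z\le\log z\le z-1$ give
\[
p-w\le(1-w)\log\frac{1-w}{1-p}\le p-w+\frac{(p-w)^2}{1-p}.\qedhere
\]
\end{proof}

\subsection{Weighted degrees}

For a non-empty set $T\subseteq V$ let
\[
d(T)=\sum_{e\in E:\,e\supseteq T}p^{|e\setminus T|}.
\]
Conditions \textbf{A2} and \textbf{A3} give $|E|p^k=O(np)$ and
\begin{equation}\label{eq:d}
d(T)=O(1)\ \text{ for all }T\neq\emptyset,\qquad d(T)=O(\eta)\ \text{ if }2\le|T|\le k-1.
\end{equation}
If $U$ is a set of bounded size, then grouping edges $e$ according to $T=e\cap U$ yields
\begin{equation}\label{eq:extend}
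\sum_{e\in E:\,e\cap U\ne\emptyset}p^{|e\setminus U|}=O(1),\qquad
\sum_{e\in E:\,2\le|e\cap U|\le k-1}p^{|e\setminus U|}=O(\eta).
\end{equation}

\section{Overview of the proof}\label{sec:overview}

Both bounds expose a random independent set in the order $1,\dots,n$. By Observations~\ref{obs:gibbs} and~\ref{obs:chain}, the task is then to compare $\sum_v\E\phi(w_v)$ with~\eqref{eq:bethe}. The first sum in~\eqref{eq:bethe} is what we would get if each $w_v$ were equal to $x_v$. The second is the extra cost incurred because $w_v$ must vanish when earlier vertices block $v$.

\subsection{Upper bound}\label{sec:overview-upper}

Fix $q\in(0,1)$; it will tend to $0$ only after $n\to\infty$. Let $J_0$ be a $qp$-random subset of $V$, chosen independently of $S$. Let $(J,R)$ have the law of $(J_0,S)$ conditioned on $J_0\cup S\in\cI$. We call $J$ the \emph{pinned set}. The sets $J$ and $R$ are allowed to overlap.

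For a fixed set $A\subseteq V$ put $\pi(A)=\P(A\cup S\in\cI)$. This is non-increasing in $A$, and it is positive exactly when $A\in\cI$. Given $J=A$, the set $R$ has the law of $S$ conditioned on $A\cup S\in\cI$. Moreover, conditioning $S$ to contain a set $B$ has the same effect as replacing it by $S\cup B$. Hence
\begin{equation}\label{eq:corr}
\P(B\subseteq R\mid J)=p^{|B|}\,\frac{\pi(J\cup B)}{\pi(J)}\le p^{|B|}.
\end{equation}

We will evaluate $\cB$ at the random vector $\bx\in[0,p]^V$ with entries $\bx_v=\P(v\in R\mid J)$. Let $E_v^<$ consist of the members of $E_v$ contained in $[v-1]$, and set
\[
N_v=|\{e\in E_v^<:e\subseteq R\}|,\qquad a_v=\P(N_v=0\mid J),\qquad h_v=\sum_{e\in E_v^<}\bx^e.
\]
Thus $a_v$ is the conditional probability that the earlier vertices of $R$ leave $v$ available. It is positive, since $R$ may be empty. By \textbf{A3}, and since every edge has exactly one largest vertex,
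\begin{equation}\label{eq:h}
0\le h_v\le c^{1-k},\qquad\sum_{v\in V}\bx_vh_v=\sum_{e\in E}\bx^e.
\end{equation}
If $R$ were a product measure given $J$, then $N_v$ would be roughly Poisson with mean $h_v$. The upper bound needs only the following one-sided, averaged form of this statement. We write $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:avail}
For fixed $q$ we have $\E\sum_{v\in V}\bigl(a_v-\exp(-h_v)\bigr)_+=o(n)$.
\end{lemma}

\subsection{Lower bound}\label{sec:overview-lower}

Let $x\in[0,p]^V$ maximize $\cB$. We build a random set $X$ while maintaining a weight $y_u$ on each vertex $u$.

\subsubsection{The weighted process}
Start with $X=\emptyset$ and $y=x$, and perform steps $v=1,\dots,n$. At step $v$, say that $v$ \emph{threatens} a vertex $u>v$ if some edge has $v$ and $u$ as its two largest vertices and has its other $k-2$ vertices in $X$. Let $w_v$ be the current value of $y_v$.
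\begin{enumerate}
\item With probability $w_v$, add $v$ to $X$, set $y_v=1$, and set $y_u=0$ for every $u$ that $v$ threatens.
\item Otherwise set $y_v=0$, and replace $y_u$ by $\min\{y_u/(1-w_v),\,p\}$ for every $u$ that $v$ threatens.
\end{enumerate}
Write $y_u(v)$ for the weight of $u$ just before step $v$. It equals $\one_{\{u\in X\}}$ if $u<v$, and it lies in $[0,p]$ if $u\ge v$. These weights are determined by $X\cap[v-1]$, so $w_v=\P(v\in X\mid X\cap[v-1])$. Since $w_v\le p$,
\begin{equation}\label{eq:dom}
\P(A\subseteq X)\le p^{|A|}\qquad\text{for all }A\subseteq V.
\end{equation}
Once the first $k-1$ vertices of an edge have joined $X$, the weight of its last vertex is zero and stays zero. Hence $X\in\cI$.

\subsubsection{Edge weights}
For $e\in E$ let $Y_e(v)=\prod_{u\in e}y_u(v)$, and let $s_e$ be the second largest vertex of $e$. A direct calculation will show that the edge $e$ adds at most $\E Y_e(s_e)/(1-p)$ to the relative entropy of $X$. Each vertex weight is a supermartingale, and a single step rarely raises two weights in the same edge. This is the reason for the next lemma.

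\begin{lemma}\label{lem:edge}
We have $\sum_{e\in E}\E Y_e(s_e)\le\sum_{e\in E}x^e+O(\eta np)$.
\end{lemma}

\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

This section uses the notation of Section~\ref{sec:overview-upper} and proves the following.

\begin{lemma}\label{lem:upper}
We have $\log\P(S\in\cI)\le\max\cB+o(np)$.
\end{lemma}

\begin{proof}[Proof, assuming Lemma~\ref{lem:avail}]
Considering the event $J_0=\emptyset$ shows that
\[
\P(J_0\cup S\in\cI)\ge(1-qp)^n\,\P(S\in\cI)\ge\exp(-2qnp)\,\P(S\in\cI).
\]
Let $w_v=\P(v\in R\mid J,\,R\cap[v-1])$. We apply Observation~\ref{obs:gibbs}, use the chain rule and discard the term $D(J\|J_0)\ge0$, and then apply Observation~\ref{obs:chain} conditionally on $J$. This gives
\begin{equation}\label{eq:start}
2qnp-\log\P(S\in\cI)\ge D\bigl((J,R)\,\|\,(J_0,S)\bigr)\ge\sum_{v\in V}\E\phi(w_v).
\end{equation}
Now $\E[w_v\mid J]=\bx_v$, and $w_v=0$ unless $N_v=0$. So, given $J$ and $N_v=0$, the mean of $w_v$ is $\bx_v/a_v$. Jensen's inequality gives $\E[w_v\log w_v\mid J]\ge\bx_v\log(\bx_v/a_v)$, which is to say that
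\[
\E[\phi(w_v)\mid J]\ge\phi(\bx_v)-\bx_v\log a_v.
\]
Applying $\log z\le z-1$ to $z=a_v\exp(h_v)$, we get
\[
-\log a_v\ge h_v-\exp(h_v)\bigl(a_v-\exp(-h_v)\bigr)_+.
\]
Therefore, by~\eqref{eq:bethe}, \eqref{eq:h} and Lemma~\ref{lem:avail},
\[
\sum_{v\in V}\E\phi(w_v)\ge-\E\cB(\bx)-O(p)\,\E\sum_{v\in V}\bigl(a_v-\exp(-h_v)\bigr)_+\ge-\max\cB-o(np).
\]
Together with~\eqref{eq:start} this shows that $\log\P(S\in\cI)\le\max\cB+2qnp+o(np)$. Since $q$ may be taken arbitrarily small, the lemma follows.
\end{proof}

\subsection{The availability estimate}

We prove Lemma~\ref{lem:avail} by computing the moments of $N_v$. The input is the following pinning lemma, whose proof is in Section~\ref{sec:pinning}.

\begin{lemma}\label{lem:pinning}
Fix $q\in(0,1)$ and $r\ge1$. Let $\cA$ be a multiset of $r$-subsets of $V$ such that $|\cA|p^r=O(n)$ and
\begin{equation}\label{eq:spread}
\sum_{A\in\cA:\,A\supseteq T}p^{r-|T|}=O(\eta/p)\qquad\text{whenever }2\le|T|\le r.
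\end{equation}
Then
\[
\E\sum_{A\in\cA}\bigl|\P(A\subseteq R\mid J)-\bx^A\bigr|=O(\eta^{1/4}n).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:avail}]
Let $M_{v,j}=\E[N_v(N_v-1)\cdots(N_v-j+1)\mid J]$. It suffices to show that, for each fixed $j\ge1$,
\begin{equation}\label{eq:moments}
\E\sum_{v\in V}|M_{v,j}-h_v^j|=o(n).
\end{equation}
Indeed, for even $m$, Bonferroni's inequality and Taylor's theorem give
\[
a_v\le1+\sum_{j=1}^m\frac{(-1)^j}{j!}M_{v,j}\le\exp(-h_v)+\frac{h_v^{m+1}}{(m+1)!}+\sum_{j=1}^m|M_{v,j}-h_v^j|.
\]
As $h_v$ is bounded, the lemma follows by letting $n\to\infty$ and then $m\to\infty$.

To prove~\eqref{eq:moments}, expand both quantities as sums over tuples $(e_1,\dots,e_j)$ of members of $E_v^<$:
\[
M_{v,j}=\sum_{e_1,\dots,e_j\text{ distinct}}\P(e_1\cup\dots\cup e_j\subseteq R\mid J),\qquad
h_v^j=\sum_{e_1,\dots,e_j}\bx^{e_1}\cdots\bx^{e_j}.
\]

Consider first the tuples with two intersecting entries. By symmetry we may assume, at the cost of a constant factor, that these entries are $e_1$ and $e_2$. In the first sum, bound each term using~\eqref{eq:corr} and choose the edges $e_i+v$ one after another, applying~\eqref{eq:extend} with $U=\{v\}\cup e_1\cup\dots\cup e_{i-1}$. The second edge meets the first in between $2$ and $k-1$ vertices, so it contributes a factor $O(\eta)$. Every other edge contributes $O(1)$. In the second sum these tuples contribute $O(\Delta_2\Delta^{j-1}p^{j(k-1)})=O(p)$, because $\Delta_2p^{k-2}=O(1)$. Summed over $v$, both contributions are $o(n)$.

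For the remaining tuples, let $\cA$ contain one copy of $e_1\cup\dots\cup e_j$ for each choice of a vertex $v$ and of pairwise disjoint $e_1,\dots,e_j\in E_v^<$. Then~\eqref{eq:moments} follows from Lemma~\ref{lem:pinning} with $r=j(k-1)$, once its hypotheses are checked. We have $|\cA|p^r\le n(\Delta p^{k-1})^j=O(n)$. For~\eqref{eq:spread}, fix one of the $O(1)$ possibilities for the parts $T_i=T\cap e_i$, each of which has size at most $k-1$. The corresponding members of $\cA$ contribute at most
\begin{equation}\label{eq:parts}
\sum_{v\notin T}\ \prod_{i=1}^jd(T_i+v).
\end{equation}
Every factor here is $O(1)$ by~\eqref{eq:d}. Also, for non-empty $T_i$, double counting gives
\[
\sum_{v\notin T_i}d(T_i+v)\le k\,d(T_i)/p.
\]
If some part has $|T_i|\ge2$, then $d(T_i)=O(\eta)$ and~\eqref{eq:parts} is $O(\eta/p)$. Otherwise two of the parts are singletons $\{u\}$ and $\{u'\}$, and~\eqref{eq:parts} is at most a constant times $\sum_{v\notin T}d(\{u,v\})\,d(\{u',v\})$. If $k\ge3$, the first factor is $O(\eta)$ and the second sums to $O(1/p)$. If $k=2$, the sum is at most $\codeg(u,u')\le\eta\Delta=O(\eta/p)$ by \textbf{A1}. This verifies~\eqref{eq:spread}.
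\end{proof}

\subsection{Pinning}\label{sec:pinning}

For $A\in\cI$ put $x_u(A)=p\,\pi(A+u)/\pi(A)$, and put $x_u(A)=0$ for $A\notin\cI$. By~\eqref{eq:corr} we have $\bx_u=x_u(J)$. For $B\subseteq V$ and $u\notin B$, define
\[
\delta_{B,u}=x_u(J\cup B)-x_u(J),\qquad Z_B=\one_{\{B\subseteq R\}}-q^{-|B|}\one_{\{B\subseteq J\}}.
\]
The first of these is the effect on the marginal of $u$ of also pinning $B$. It measures correlation, since by~\eqref{eq:corr}
\begin{equation}\label{eq:cov}
\P(B+u\subseteq R\mid J)-\bx_u\,\P(B\subseteq R\mid J)=\delta_{B,u}\,\P(B\subseteq R\mid J).
\end{equation}
The next lemma expresses the mean square of $\delta_{B,u}$ through $Z_B$ and a bounded factor that does not depend on $B$. When we sum over $B$, the variables $Z_B$ will largely cancel.

\begin{lemma}\label{lem:identity}
Let $I=J\cup R$ and $\xi_u=p\,\one_{\{I+u\in\cI\}}$.
\begin{enumerate}
\item[(a)] For $u\notin B$ we have $\E\bigl[\one_{\{B\subseteq R\}}\,\delta_{B,u}^2\bigr]=\E\bigl[Z_B\,(\xi_u-\bx_u)^2\bigr]$.
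\item[(b)] If $|B|=|B'|=b$, then $\E[Z_BZ_{B'}]\le2q^{-2b}p^{|B\cup B'|}$. If also $B\cap B'=\emptyset$, then $\E[Z_BZ_{B'}]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every real function $F$ of two sets,
\begin{equation}\label{eq:switch}
\E\bigl[\one_{\{B\subseteq R\}}F(I,J\cup B)\bigr]=q^{-|B|}\,\E\bigl[\one_{\{B\subseteq J\}}F(I,J)\bigr].
\end{equation}
Indeed, conditioning on $B\subseteq S$ on the left and on $B\subseteq J_0$ on the right shows that both sides equal
\[
p^{|B|}\,\E\bigl[\one_{\{J_0\cup S\cup B\in\cI\}}F(J_0\cup S\cup B,\,J_0\cup B)\bigr]\big/\,\P(J_0\cup S\in\cI).
\]

(a) Given $J=A$ and $B\subseteq R$, the set $I$ has the law of $A\cup B\cup S$ conditioned to lie in $\cI$. The conditional mean of $\xi_u$ is therefore $x_u(A\cup B)$, while $\bx_u$ is the constant $x_u(A)$. It follows that
\[
\E\bigl[\one_{\{B\subseteq R\}}(\xi_u-\bx_u)^2\bigr]=\E\bigl[\one_{\{B\subseteq R\}}\,\delta_{B,u}^2\bigr]+\E\bigl[\one_{\{B\subseteq R\}}(\xi_u-x_u(J\cup B))^2\bigr].
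\]
Since $\xi_u$ is a function of $I$, identity~\eqref{eq:switch} turns the last term into $q^{-|B|}\E[\one_{\{B\subseteq J\}}(\xi_u-\bx_u)^2]$. Rearranging gives (a).

(b) We have $Z_BZ_{B'}\le\one_{\{B\cup B'\subseteq R\}}+q^{-2b}\one_{\{B\cup B'\subseteq J\}}$. Both events have probability at most $p^{|B\cup B'|}$, by~\eqref{eq:corr} and by~\eqref{eq:switch} with $F=1$. This proves the inequality. Next, taking $F$ in~\eqref{eq:switch} to depend only on $I$ shows that $\E[Z_B\mid I]=0$. Given $I$, the pairs $(\one_{\{v\in J\}},\one_{\{v\in R\}})$ for $v\in V$ are mutually independent, because prescribing $J_0\cup S$ imposes a separate condition at each vertex. So for disjoint $B$ and $B'$ the variables $Z_B$ and $Z_{B'}$ are conditionally independent with mean zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pinning}]
Fix $1\le b<r$. For $A\in\cA$, let $B=B(A)$ consist of the $b$ smallest elements of $A$, and let $u=u(A)$ be the next element. Multiply~\eqref{eq:cov} by $\bx^{A\setminus(B+u)}$, which is at most $p^{r-b-1}$. When summed over $b$, the left sides telescope to $\P(A\subseteq R\mid J)-\bx^A$. It therefore suffices to show, for each $b$, that
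\begin{equation}\label{eq:goal}
p^{r-b}\sum_{A\in\cA}\E\bigl[\one_{\{B\subseteq R\}}\,|\delta_{B,u}|/p\bigr]=O(\eta^{1/4}n).
\end{equation}

For $v\in V$ let $W_v=p^{r-b}\sum_{A:\,u(A)=v}Z_{B(A)}$. By Lemma~\ref{lem:identity}(b), a pair $A,A'$ contributes to $\sum_v\E W_v^2$ only if $u(A)=u(A')$ and $B(A)\cap B(A')\neq\emptyset$. For such a pair, $T=(B(A)\cap B(A'))+u(A)$ is a subset of $A\cap A'$ with $|T|\ge2$, and the contribution is at most a constant times
\[
p^{2(r-b)}\,p^{2b-|T|+1}=p^{r+1}\,p^{r-|T|}.
\]
Sum over $A'$ using~\eqref{eq:spread}, then over the at most $2^r$ sets $T\subseteq A$, and then over $A$. We obtain
\[
\sum_{v\in V}\E W_v^2=O\bigl(|\cA|\,p^{r+1}\cdot\eta/p\bigr)=O(\eta n).
\]
Since $|\xi_v-\bx_v|\le p$, Lemma~\ref{lem:identity}(a) and the Cauchy--Schwarz inequality now give
\[
p^{r-b}\sum_{A\in\cA}\E\bigl[\one_{\{B\subseteq R\}}(\delta_{B,u}/p)^2\bigr]
=\sum_{v\in V}\E\Bigl[W_v\,\frac{(\xi_v-\bx_v)^2}{p^2}\Bigr]\le\sum_{v\in V}\E|W_v|=O(\eta^{1/2}n).
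\]
Finally, $p^{r-b}\sum_{A\in\cA}\P(B\subseteq R)\le|\cA|p^r=O(n)$, so a second application of Cauchy--Schwarz yields~\eqref{eq:goal}.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

We now return to the process of Section~\ref{sec:overview-lower} and its notation.

\begin{lemma}\label{lem:lower}
We have $\log\P(S\in\cI)\ge\max\cB-O((\eta+p)np)$.
\end{lemma}

Since $\eta\to0$ and $p\to0$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} together prove Theorem~\ref{thm:main}.

\subsection{Bounding the entropy}

\begin{proof}[Proof of Lemma~\ref{lem:lower}, assuming Lemma~\ref{lem:edge}]
Since $X\in\cI$ and $0\le w_u\le p$, Observations~\ref{obs:gibbs} and~\ref{obs:chain} give
\begin{equation}\label{eq:cost}
-\log\P(S\in\cI)\le D(X\|S)\le\sum_{u\in V}\E\phi(w_u)+2np^2.
\end{equation}
We follow $\phi(y_u)$ as the weight of $u$ moves from $y_u(1)=x_u$ to $y_u(u)=w_u$. Let $v<u$, condition on the steps before $v$, and write $w=w_v$ and $z=y_u(v)$. If $v$ does not threaten $u$, the weight of $u$ is unchanged at step $v$. If it does, then by~\eqref{eq:cap} the conditional expectation of $\phi(y_u(v+1))$ is at most
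\[
w\,\phi(0)+(1-w)\,\phi\Bigl(\frac{z}{1-w}\Bigr)=\phi(z)-z\log(1-w)\le\phi(z)+\frac{wz}{1-p}.
\]
In this case $wz=Y_e(v)=Y_e(s_e)$ for any edge $e$ that witnesses the threat. An edge can be a witness only for the pair formed by its two largest vertices. Summing over all pairs $v<u$, we therefore get
\[
\sum_{u\in V}\E\phi(w_u)\le\sum_{u\in V}\phi(x_u)+\frac1{1-p}\sum_{e\in E}\E Y_e(s_e).
\]
By Lemma~\ref{lem:edge}, \eqref{eq:bethe} and the bound $\sum_ex^e\le|E|p^k=O(np)$, the right side is at most $-\cB(x)+O((\eta+p)np)$. Substituting this into~\eqref{eq:cost} proves the lemma, as $x$ maximizes $\cB$.
\end{proof}

\subsection{The edge weights}

Call a triple of edges a \emph{triangle} if every two of them share a vertex that is not in the third. The three edges of a triangle are distinct.

\begin{lemma}\label{lem:triangles}
The sum of $p^{|e\cup f\cup g|}$ over all triangles $(e,f,g)$ is $O(\eta np)$.
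\end{lemma}

\begin{proof}
If $k=2$ these are triangles in the usual sense. By \textbf{A1} there are $O(\eta n\Delta^2)$ of them, and each contributes $p^3$.

Let $k\ge3$. Write $p^{|e\cup f\cup g|}=p^k\,p^{|f\setminus e|}\,p^{|g\setminus(e\cup f)|}$ and choose $e$, $f$, $g$ in turn. The first edge contributes $|E|p^k=O(np)$, and each of the others contributes $O(1)$ by~\eqref{eq:extend}. If two of the edges share at least two vertices, we may assume by symmetry that they are $e$ and $f$, and then $f$ contributes only $O(\eta)$. If not, then $g$ meets $e\cup f$ in exactly two vertices, and since $2\le k-1$ it contributes only $O(\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Fix an edge $e$ and a step $v<s_e$, and condition on the earlier steps. Let $j$ be the number of vertices of $e$ that $v$ threatens.

If $j=0$, the only factor of $Y_e$ that can change is $y_v$. It is replaced by an indicator with the same mean, so $Y_e$ is unchanged in expectation. If $j\ge1$, then $Y_e(v+1)=0$ when $v$ joins $X$. When $v$ does not join $X$, we have $Y_e(v+1)\le(1-w_v)^{-j}Y_e(v)$, and in fact $Y_e(v+1)=0$ if $v\in e$. So for $j\ge1$ the conditional expectation of $Y_e(v+1)$ is at most $(1-w_v)^{1-j}Y_e(v)$, and it vanishes if $v\in e$. In summary, $Y_e$ can increase in expectation only if $v\notin e$ and $j\ge2$, and then the increase is $O(p)\,Y_e(v)$.

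In that case there are edges $f,g$ with $s_f=s_g=v$, whose largest vertices are distinct elements of $e$, and whose vertices below $v$ all lie in $X$. The vertex $v$ and these two largest vertices show that $(e,f,g)$ is a triangle. Fix such $f$ and $g$, and let $U=e\cup f\cup g$. Every vertex of $U$ above $v$ lies in $e$ and has weight at most $p$. Hence, by~\eqref{eq:dom},
\[
p\,\E\bigl[Y_e(v)\,\one_{\{(f\cup g)\cap[v-1]\subseteq X\}}\bigr]\le p\cdot p^{|U\setminus[v]|}\,\P\bigl(U\cap[v-1]\subseteq X\bigr)\le p^{|U|}.
\]
The step $v$ is determined by $f$, and $Y_e(1)=x^e$. Summing over all edges and steps and applying Lemma~\ref{lem:triangles}, we conclude that
\[
\sum_{e\in E}\bigl(\E Y_e(s_e)-x^e\bigr)\le O(1)\sum_{\text{triangles }(e,f,g)}p^{|e\cup f\cup g|}=O(\eta np).\qedhere
\]
\end{proof}

\end{document}
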